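\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\pP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\EE}{\mathcal E}
\renewcommand{\AA}{\mathcal A}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\YY}{\mathcal Y}
\newcommand{\uu}{\mathfrak u}
\newcommand{\SSS}{\mathfrak S}
\newcommand{\hh}{\mathfrak h}
\newcommand{\ee}{\mathbf e}
\newcommand{\sK}{\mathsf K}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sq}{\mathsf q}
\newcommand{\es}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\kp}{\varkappa}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddd}{\mathrm d}
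\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{mt}{Main Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Complete energy cascade for nonlinear strings and plates perturbed by an arbitrarily weak conservative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the undamped nonlinear wave equation on an interval, and the nonlinear plate equation in dimension at most three, with a bounded noise that modulates the speed of each Fourier mode. The noise may be as small and as smooth in space as one wishes. It conserves the energy, and in the linear case it conserves the energy of every mode. For defocusing nonlinearities such as the cubic one, we prove that every finite-energy solution sends all of its energy to infinite frequency. Namely, its occupation measures converge almost surely, for the weak topology of the phase space, to the Dirac mass at zero, and the deviations are exponentially unlikely. Consequently, for non-zero data, all Sobolev norms above the energy norm tend to infinity along a set of times of density one. The same transfer takes place for the stationary measures of the white-forced damped equation as the damping vanishes. The proof rests on a Liouville theorem for arbitrary stationary measures, which is obtained by observing the solution through a Gaussian channel.
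\end{abstract}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $D\subset\R^d$, $d\le3$, be a bounded connected domain with smooth boundary, and let $L=(-\Delta)^\sigma$ be a power of the Dirichlet Laplacian with $d/2<\sigma\le2$. We are interested in the large-time behaviour of the nonlinear wave (NLW) equation
\begin{equation}\label{nlw}
\partial_t^2u+Lu+f(u)=0 .
\end{equation}
The main examples are the string ($d=\sigma=1$) and the hinged plate ($d\le3$, $\sigma=2$). The function $f$ is real-analytic on $\R$ and satisfies
\begin{equation}\label{condf}
f(0)=0,\qquad f'''\ge0,\qquad f'''\not\equiv0,\qquad \inf F>-\infty,
\end{equation}
where $F(u)=\int_0^uf$. This allows $f(u)=u^{2p+1}+mu$ with an integer $p\ge1$ and $m\in\R$, as well as $f(u)=\sinh u$.

Let $\{e_k\}$ be a real orthonormal eigenbasis of $L$ with eigenvalues $\la_1\le\la_2\le\cdots$. We perturb \eqref{nlw} by letting each mode run on its own random clock:
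\begin{equation}\label{eq}
\dot u=(1+\eta(t))v,\qquad \dot v=-(1+\eta(t))\bigl(Lu+f(u)\bigr),
\end{equation}
where $\eta(t)$ is the diagonal operator
\begin{equation}\label{noise}
\eta(t)e_k=\eta_k(t)e_k,\qquad \eta_k(t)=b_k\sin\theta_k(t),\qquad\theta_k(t)=\theta_k(0)+\beta_k(t).
\end{equation}
Here $\beta_k$ are independent standard Brownian motions, and
\begin{equation}\label{condb}
0<b_k<1,\qquad\sum_{k=1}^\infty b_k<\infty .
\end{equation}
We write $\uu_t=[u(t),v(t)]$ for the solution in the phase space $\HH=V\times L^2(D)$, where $V$ is the domain of $L^{1/2}$. The energy
\[
\EE(\uu)=\tfrac12\|\uu\|_\HH^2+\int_DF(u)\dd x
\]
is constant along every trajectory. If $f$ were linear, the noise would only blur the phases, and the energy of each mode would be constant too. Any transfer between modes is thus produced by the nonlinearity.

\smallskip
When a friction $\gamma\partial_tu$ and a white-in-time force are added to the wave equation, a good deal is known about its statistics. Martirosyan~\cite{M} proved exponential mixing, and Martirosyan and Nersesyan~\cite{MN} established a local large deviations principle for the occupation measures. A spectral gap with degenerate noise was obtained by Liu and Lu~\cite{LL}. In these works the friction makes the occupation measures tight in the energy space.

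What happens without friction is a much older question. Equipartition of a finite energy among infinitely many modes leaves nothing to any of them. One therefore expects a typical solution to converge weakly to zero while its energy moves to ever higher frequencies. This is the ultraviolet catastrophe of classical field theory; see \cite{FPU,DV} for numerical experiments and \cite{Cha} for a counterpart in equilibrium statistical mechanics. Bourgain's problem on the growth of Sobolev norms~\cite{Bou} asks for a weak form of the same phenomenon. For the deterministic equation the cascade cannot hold for all data, since KAM theory provides many quasi-periodic solutions~\cite{Po}. The positive results for deterministic equations construct special trajectories~\cite{CKSTT,Chen} or rely on integrability~\cite{GG}.

With random perturbations, growth of Sobolev norms is known for linear Schr\"odinger equations~\cite{EKS,N}, almost sure unboundedness for forced nonlinear equations follows from controllability~\cite{BDP}, and there are lower bounds for damped and driven equations with small dispersion~\cite{HK}. In all these settings the perturbation changes the energy. Conservative noises are a classical substitute for the ergodic hypothesis in particle systems with finite entropy per unit volume~\cite{OVY,FFL}. Random clocks are used for finite-dimensional fluid models in~\cite{AMM}, and random phases for wave turbulence in~\cite{ST}.

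\smallskip
Our purpose is to prove that an arbitrarily weak noise of the form \eqref{noise} is enough to produce the complete cascade, for every initial condition. We have not found in the literature a result of this kind for a Hamiltonian PDE with an energy-conserving perturbation. Let $P_N$ be the projection onto the first $N$ modes, and let $\|\uu\|_{\HH^s}=\|L^{s/2}\uu\|_\HH\in[0,\infty]$.

\begin{mt}
Let \eqref{condf} and \eqref{condb} hold, and let zero be the only solution in $V$ of $Lu+f(u)=0$, as is the case for $f(u)=u^3+mu$ with $m\ge0$. Then, for any $\uu_0\in\HH$, any $\theta(0)$, and any $N\ge1$, with probability one
\begin{equation}\label{main1}
\frac1t\int_0^t\Bigl(\|P_N\uu_\tau\|_\HH^2+\bigl|\tfrac12\|(1-P_N)\uu_\tau\|_\HH^2-\EE(\uu_0)\bigr|\Bigr)\dd\tau\to0\quad\text{as }t\to\infty .
\end{equation}
In particular, if $\uu_0\ne0$, then for any $s,R>0$, with probability one
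\begin{equation}\label{main2}
\frac1t\,\mathrm{Leb}\bigl\{\tau\in[0,t]:\|\uu_\tau\|_{\HH^s}\le R\bigr\}\to0\quad\text{as }t\to\infty .
\end{equation}
Moreover, for any $E,\delta>0$ and $N\ge1$, there are $C,c>0$ such that
\begin{equation}\label{main3}
\sup_{\EE(\uu_0)\le E,\ \theta(0)}\pP\Bigl\{\frac1t\int_0^t\|P_N\uu_\tau\|_\HH^2\dd\tau\ge\delta\Bigr\}\le Ce^{-ct},\qquad t>0.
\end{equation}
\end{mt}

No lower bound is imposed on the numbers $b_k$, and the data may be arbitrarily small or large. When there are several equilibria, the solution approaches the set of equilibria in the same weak sense (Theorem~\ref{T:stat}). We also deduce a complete transfer of energy for the stationary measures of the damped and white-forced equation in the limit of zero damping (Theorem~\ref{T:damp}).

The result has two limitations. The condition $\sigma>d/2$ excludes the wave equation proper in dimensions two and three, the latter being the setting of~\cite{MN}. Also, we obtain no estimate for the speed of the cascade.

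\smallskip
The Main Theorem follows from a classification of stationary measures. In finite dimension one would argue that the flow preserves volume, that the noise can only increase entropy, and hence that a stationary measure is invariant under each vector field of the noise (cf.~\cite{Bax,BBP}). Equipartition then follows. In infinite dimension there is no volume, and entropy could conceivably escape to high modes without carrying any energy. This has to be excluded for a measure about which nothing is known.

We replace the entropy by the mutual information between the solution and its observation corrupted by a white noise of size $\es$. By a variant of the formula of Guo, Shamai, and Verd\'u~\cite{GSV}, the time derivative of this quantity is a quadratic form evaluated on the difference of two samples from the posterior law. That difference is $\es$ times a difference of two white noises. After a normal form transformation in the spirit of~\cite{Sh}, the quadratic form is bounded on a space that carries white noise. We then find the limit of the posterior covariance as $\es\to0$ (cf.~\cite{WV}), using the integration by parts behind the van Trees inequality~\cite{GL} and a non-degeneracy argument of the type introduced in~\cite{MP,KNS}. The limiting flux is a regularised divergence on the energy surface, and its mean is zero.

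\smallskip
Section~\ref{S1} states the classification and reduces it to an invariance theorem. The Main Theorem and the result on vanishing damping are derived in Section~\ref{S2}. Section~\ref{S3} deals with the non-degeneracy of the noise, and Section~\ref{S4} with the normal form. The invariance theorem is proved in Section~\ref{S5}. Two auxiliary lemmas are established in the Appendix.

\subsection*{Notation}
The norm of $L^2=L^2(D)$ is $\|\cdot\|$, and $\|u\|_V=\|L^{1/2}u\|$. The dual of $V$ is $V'$. Brackets $\lag\cdot,\cdot\rag$ denote the scalar product or the duality of the space at hand, and $u_k=\lag u,e_k\rag_{L^2}$. For $A\subset\mathbb N$, we write $V_A$ and $\HH_A$ for the closed subspaces spanned by the modes in $A$. We set
\[
W(u)=\tfrac12\|u\|_V^2+\int_DF(u)\dd x,\qquad W_k=\partial_kW,\qquad W_{jk}=\partial_j\partial_kW,
\]
where $\partial_k$ is the derivative in the direction $e_k$. Thus $W_{jk}(u)=\la_k\delta_{jk}+\lag f'(u)e_j,e_k\rag$. The sequence $\theta=(\theta_k)$ belongs to the compact group $\Theta=(\R/2\pi\mathbb Z)^{\mathbb N}$. Finally,
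\[
X_E=\{\uu\in\HH:\EE(\uu)\le E\},\qquad\SSS=\{[u,0]\in\HH:Lu+f(u)=0\},
\]
and $\Ent(\cdot\,|\,\cdot)$ stands for relative entropy.

\section{Stationary measures of the NLW equation}\label{S1}

\subsection{The equation and its flow}

Since $d/2<\sigma\le2$, the space $V$ consists of the functions in $H^\sigma(D)$ that vanish on $\partial D$; see~\cite{Gr}. We use three standard consequences~\cite{RS}. The embedding $V\subset C(\overline D)$ is compact. Multiplication by an element of $H^\sigma(D)$ is bounded on $V$. For $g\in C^\infty(\R)$, the map $u\mapsto g(u)$ is smooth from $V$ to $H^\sigma(D)$, and it is bounded on bounded sets together with its derivatives. Computing the norm on $V$ of the evaluation at $x$, we get
\begin{equation}\label{green}
\sup_{x\in D}\sum_{k=1}^\infty\frac{e_k(x)^2}{\la_k}<\infty,\qquad\sum_{k=1}^\infty\frac1{\la_k}<\infty .
\end{equation}

Fix a continuous path $\theta(t)$. For $f=0$, equation \eqref{eq} rotates each mode, and so defines an orthogonal propagator $\UU(t,s)$ in $\HH$. The Duhamel formula gives local solutions of the nonlinear equation, for which
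\[
\frac{\ddd}{\ddd t}\tfrac12\|\uu_t\|_\HH^2=-\lag(1+\eta)v,f(u)\rag=-\frac{\ddd}{\ddd t}\int_DF(u)\dd x .
\]
Hence the energy is conserved, and the solutions exist for all $t\in\R$. They satisfy $u\in C^1(\R,L^2)$ and $v\in C^1(\R,V')$. The flow consists of smooth diffeomorphisms of $\HH$, and we denote by $J_{s,t}$ its derivative along a given trajectory.

The set $X_E$ is invariant and weakly compact. Its weak topology is given by the norm of $L^2\times V'$. By the Gronwall inequality, the flow is Lipschitz on $X_E$ for this norm, and it depends continuously on $\theta$. Thus $(\uu_t,\theta(t))$ is a Feller process on the compact space $X_E\times\Theta$.

The clock of the $k$th mode acts along the smooth vector field
\[
Y_k=v_k\,\partial_{u_k}-W_k(u)\,\partial_{v_k}.
\]
Let $\varphi$ be smooth and supported in $(t_0,\infty)$. Replace $\theta_k$ by $\theta_k+r\varphi$, keeping $\uu_{t_0}$ fixed. Then $\uu_t$ is smooth in $r$, its derivative is bounded for $\uu_{t_0}\in X_E$, and
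\begin{equation}\label{var}
\partial_r\uu_t\big|_{r=0}=b_k\int_{t_0}^t\varphi(\tau)\cos\theta_k(\tau)\,J_{\tau,t}Y_k(\uu_\tau)\dd\tau .
\end{equation}

\subsection{Statement of the results}

\begin{theorem}\label{T:stat}
Under conditions \eqref{condf} and \eqref{condb}, every stationary measure of the process $(\uu_t,\theta(t))$ on $\HH\times\Theta$ is concentrated on $\SSS\times\Theta$. Furthermore, if $\psi:X_E\to\R_+$ is weakly continuous and vanishes on $\SSS\cap X_E$, then for any $\delta>0$ there are $C,c>0$ such that
\begin{equation}\label{ld}
\sup_{\uu_0\in X_E,\ \theta(0)}\pP\Bigl\{\frac1t\int_0^t\psi(\uu_\tau)\dd\tau\ge\delta\Bigr\}\le Ce^{-ct},\qquad t>0 .
\end{equation}
\end{theorem}

No assumption is made on the moments, regularity, or entropy of the measure.

We next add a friction and a white noise as in~\cite{MN}, scaled so as to balance each other. For $m\ge0$ and $\gamma>0$, consider
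\begin{equation}\label{damped}
\dot u=(1+\eta)v,\qquad\dot v=-(1+\eta)(Lu+mu+u^3)-\gamma v+\sqrt\gamma\sum_{k=1}^\infty a_k\dot B_ke_k ,
\end{equation}
where $B_k$ are standard Brownian motions, independent of each other and of $\theta$, and $0<\mathfrak B:=\sum a_k^2<\infty$.

\begin{theorem}\label{T:damp}
Assume that $b_k>0$ and $\sum b_k\|e_k\|_{L^4}\|e_k\|_{L^{4/3}}\le1/2$. For small $\gamma>0$, let $\mu_\gamma$ be any stationary measure of \eqref{damped} on $\HH\times\Theta$. Then
\[
\int\|v\|^2\dd\mu_\gamma=\frac{\mathfrak B}2,\qquad\text{while}\qquad\lim_{\gamma\to0}\int\|P_N\uu\|_\HH^2\dd\mu_\gamma=0\quad\text{for every }N\ge1.
\]
\end{theorem}

By contrast, without the term $u^3$ one has $\int v_k^2\dd\mu_\gamma=a_k^2/2$ for all $k$ and $\gamma$.

\subsection{Reduction to an invariance theorem}

In Sections~\ref{S3}--\ref{S5} and in the next two statements, $\mu$ is an ergodic stationary measure on $X_E\times\Theta$. We denote by $(\uu_t,\theta(t))$, $t\ge-1$, the corresponding stationary process. The first statement describes the modes that move.

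\begin{proposition}\label{P:active}
There are a set $A\subset\mathbb N$, which is empty or infinite, and a function $u^0\in V_{\mathbb N\setminus A}$ with the following properties.
\begin{enumerate}
\item[i)] The measure $\mu$ is concentrated on $\AA\times\Theta$, where $\AA=[u^0,0]+\HH_A$. For $k\notin A$, the function $W_k$ vanishes on $\AA$. In particular, $\AA$ is invariant under \eqref{eq} for every path $\theta$.
\item[ii)] For distinct $j,k\in A$, we have $v_k\ne0$ and $W_{jk}(u)\ne0$ $\mu$-almost everywhere.
\end{enumerate}
\end{proposition}

The second statement is the heart of the paper.

\begin{theorem}\label{T:inv}
For any $k\in A$ and any $\psi\in C^1(\HH)$ whose derivative is bounded on bounded sets, we have $\int Y_k\psi\dd\mu=0$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{T:stat}]
{\it Step~1: Equipartition}. Let $\mu$ be as above, and suppose that $A$ is infinite. For distinct $j,k\in A$,
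\[
[Y_j,Y_k]=W_{jk}(u)\,(v_k\partial_{v_j}-v_j\partial_{v_k}).
\]
Take $\psi=v_jv_kW_{jk}/(W_{jk}^2+\delta)$ with $\delta>0$. Theorem~\ref{T:inv}, applied to $Y_k\psi$ and $Y_j\psi$, gives
\[
\int\frac{W_{jk}^2}{W_{jk}^2+\delta}\,(v_k^2-v_j^2)\dd\mu=0 .
\]
Letting $\delta\to0$ and using ii), we see that $\int v_k^2\dd\mu$ is the same positive number for all $k\in A$. This is impossible, because $\|v\|$ is bounded on $X_E$. So $A$ is empty, and $\mu$ is concentrated on $\SSS\times\Theta$ by i).

The stationary measures on $X_E\times\Theta$ form a compact convex set whose extreme points are ergodic, and $\SSS\cap X_E$ is weakly closed. Hence all of them are concentrated on $\SSS\times\Theta$. A general stationary measure is treated by restricting it to the invariant sets $X_E\times\Theta$.

\medskip
{\it Step~2: Proof of \eqref{ld}}. We may assume that $0\le\psi\le1$. There is $T>0$ such that $T^{-1}\E\int_0^T\psi(\uu_\tau)\dd\tau\le\delta/2$ for all initial points in $X_E\times\Theta$. Otherwise, the Bogolyubov--Krylov argument would give a stationary measure for which $\psi$ has positive mean.

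Let $\psi_j$ be the average of $\psi(\uu_\tau)$ over $[(j-1)T,jT]$. By the Markov property, its conditional mean given the past is at most $\delta/2$. The Azuma--Hoeffding inequality yields
\[
\pP\{\psi_1+\dots+\psi_n\ge3n\delta/4\}\le e^{-n\delta^2/8},
\]
and \eqref{ld} follows.
\end{proof}

\section{Proofs of the Main Theorem and Theorem~\ref{T:damp}}\label{S2}

\begin{proof}[Proof of the Main Theorem]
Here $\SSS=\{0\}$. The functions $\|P_N\uu\|_\HH^2$ and $|\int_DF(u)\dd x|$ are weakly continuous on $X_E$ and vanish at zero. So \eqref{main3} is a case of \eqref{ld}. By the Borel--Cantelli lemma, the time averages of both functions tend to zero almost surely. Since
\[
\tfrac12\|(1-P_N)\uu_\tau\|_\HH^2-\EE(\uu_0)=-\tfrac12\|P_N\uu_\tau\|_\HH^2-\int_DF(u(\tau))\dd x,
\]
we get \eqref{main1}.

The energy attains its minimum, and every minimiser is an equilibrium. Hence $\EE(\uu_0)>0$ for $\uu_0\ne0$. Choose $N$ so that $\la_{N+1}^{-s}R^2\le\EE(\uu_0)$. Whenever $\|\uu_\tau\|_{\HH^s}\le R$, the integrand in \eqref{main1} is at least $\EE(\uu_0)/2$. This proves \eqref{main2}.
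\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:damp}]
{\it Step~1: Moments}. The hypothesis implies that $\sum b_k\le1/2$ and that the norm of $\eta$ on $L^4$ is at most $1/2$. Therefore
\[
\lag(1+\eta)u,Lu+mu+u^3\rag\ge W(u).
\]
Set $G=\EE+\frac\gamma3\lag u,v\rag$. For small $\gamma$ we have $\EE/2\le G\le2\EE$. By the It\^o formula, the drift of $G$ is at most $\gamma(\mathfrak B/2-G/8)$, and the density of its quadratic variation is at most $C\gamma G$. So the drift of $G^2$ is at most $\gamma(C-G^2/8)$, whence
\[
\E\,G^2(\uu_t)\le e^{-\gamma t/8}G^2(\uu_0)+C.
\]
In the usual way, this gives the existence of $\mu_\gamma$ (by the Bogolyubov--Krylov argument in the weak topology) and the bound $\int\EE^2\dd\mu_\gamma\le C$, with $C$ independent of $\gamma$. The drift of $\EE$ equals $\gamma(\mathfrak B/2-\|v\|^2)$, which proves the first assertion.

\medskip
{\it Step~2: The limit}. By Step~1, the family $\{\mu_\gamma\}$ is tight on $(L^2\times V')\times\Theta$, and its limit points are concentrated on $\HH\times\Theta$. On a finite time interval, the stochastic convolution in \eqref{damped} is $O(\sqrt\gamma)$ in mean square, by Doob's inequality. By the Gronwall inequality, the solutions of \eqref{damped} converge in probability to those of \eqref{eq}, uniformly for initial points in $X_E\times\Theta$.

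Together with the Feller property on each $X_E\times\Theta$, this shows that any limit point of $\mu_\gamma$ as $\gamma\to0$ is stationary for \eqref{eq}. By Theorem~\ref{T:stat}, it is concentrated on $\{0\}\times\Theta$. Since $\|P_N\uu\|_\HH^2$ is uniformly integrable, the second assertion follows.
\end{proof}

\section{Non-degeneracy of the noise}\label{S3}

The next lemma separates the contributions of different clocks. Its exceptional set does not depend on the functions $g_j$, so these need not be adapted. The proof is in the Appendix.

\begin{lemma}\label{L:sep}
The following holds with probability one. Let $g_0,g_1,\dots$ be any functions on $[-1,0]$ with uniformly bounded Lipschitz norms. Then, at almost every point where $g_0+\sum_{j\ge1}\eta_jg_j=0$, we have $g_j=0$ for all $j\ge1$.
\end{lemma}

Its hypothesis will be checked by the following observation. Suppose that $\Gamma(t)$ is bounded in $V$ and Lipschitz in $L^2$, and that $q(t)$ is bounded in $L^2$ and Lipschitz in $V'$. Then the functions $\lag\Gamma,q\rag$ and $\Gamma_jq_j$, $j\ge1$, have uniformly bounded Lipschitz norms.

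\subsection{Active modes}

\begin{proof}[Proof of Proposition~\ref{P:active}]
{\it Step~1: Zeros of derivatives}. Let $g$ be one of the countably many functions $\partial_{j_1}\cdots\partial_{j_n}W_k$, $n\ge0$. Its $L^2$-gradient $\Gamma$ equals $(\la_k+f'(u))e_k$ for $n=0$, and $f^{(n+1)}(u)e_{j_1}\cdots e_{j_n}e_k$ for $n\ge1$. Along a trajectory, $\Gamma$ is bounded in $V$ and Lipschitz in $L^2$, and
\[
\frac{\ddd}{\ddd t}g(u(t))=\lag\Gamma,v\rag+\sum_j\eta_j\Gamma_jv_j .
\]
The derivative of a $C^1$ function vanishes almost everywhere on the zero set of that function. By Lemma~\ref{L:sep} and stationarity, $\mu$-almost everywhere
\begin{equation}\label{zero}
g(u)=0\quad\Longrightarrow\quad v_j\,\partial_jg(u)=0\quad\text{for all }j.
\end{equation}
Similarly, since $\dot v_k=-(1+\eta_k)W_k$, the equality $v_k=0$ implies $W_k=0$ $\mu$-almost everywhere.

Set $A(\uu)=\{j:v_j\ne0\}$. At a typical point where $g=0$, iteration of \eqref{zero} shows that all derivatives of $g$ in the directions $e_j$, $j\in A(\uu)$, vanish. The function $g$ is continuous on $V$ and real-analytic on finite-dimensional affine subspaces. Therefore, $\mu$-almost everywhere,
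\begin{equation}\label{zero2}
g(u)=0\quad\Longrightarrow\quad g\equiv0\ \text{ on }u+V_{A(\uu)} .
\end{equation}

\medskip
{\it Step~2: Proof of} i). For almost every $\uu$ and all $k\notin A(\uu)$, both $v_k$ and $W_k$ vanish on the affine space $\uu+\HH_{A(\uu)}$. This space is thus invariant under \eqref{eq}, so $A(\uu_t)\subset A(\uu_0)$ almost surely. The two random sets have the same law, and hence coincide. The coordinates $u_k$, $k\notin A(\uu_0)$, are constant in time. By ergodicity, the space $\uu+\HH_{A(\uu)}$ is the same for almost all $\uu$. This defines $A$ and $u^0$, and proves i) and the first claim of ii).

\medskip
{\it Step~3: End of the proof}. Let $A\ne\varnothing$. We use two remarks. A non-zero finite combination of the $e_k$ is analytic in $D$, and so it is non-zero almost everywhere. If $u\in V$ takes its values in a discrete set, then $u=0$, by continuity and the boundary condition.

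Suppose that $W_{jk}=0$ with positive probability for some distinct $j,k\in A$. By \eqref{zero2}, $W_{jk}\equiv0$ on $u^0+V_A$. Applying $\partial_j\partial_k$, we get
\[
\int_Df'''(u)\,e_j^2e_k^2\dd x=0\qquad\text{for all }u\in u^0+V_A .
\]
As $f'''\ge0$ has only isolated zeros, every such $u$ is zero, which is absurd. This proves ii).

By i), $W_{jk}=0$ on $u^0+V_A$ for $j\in A$ and $k\notin A$. So multiplication by $f'(u)$ preserves $V_A$. If $A$ were finite, this symmetric operator would have an eigenvector in $V_A$. Then $f'(u)$ would be constant in $D$, and again every $u\in u^0+V_A$ would be zero. Hence $A$ is infinite.
\end{proof}

\subsection{Density of the directions generated by the noise}

From now on $A$ is infinite. Fix a countable set of functions $\varphi\in C_0^\infty(-1,0)$ that is dense in $L^2(-1,0)$. For such a $\varphi$ and $k\in A$, let $\mathcal D_{k,\varphi}$ be the derivative at $r=0$ under the shift $\theta_k\mapsto\theta_k+r\varphi$, with $\uu_{-1}$ fixed.

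\begin{proposition}\label{P:dense}
For any $s\in[0,1]$, almost surely, the vectors $\mathcal D_{k,\varphi}\uu_s$ span a dense subspace of $\HH_A\cap\ker D\EE(\uu_s)$.
\end{proposition}

\begin{proof}
The vectors belong to this space, because the shifted trajectories stay in $\AA$ and have the same energy. Let $\ell\in\HH_A^*$ annihilate all of them. We must show that $\ell$ is a multiple of $D\EE(\uu_s)$.

Write $J_{t,s}^*\ell=[\alpha(t),\kp(t)]\in V'\times L^2$, with zero components outside $A$. The adjoint equation reads
\[
\dot\alpha_k=\sum_j(1+\eta_j)W_{jk}\kp_j,\qquad\dot\kp_k=-(1+\eta_k)\alpha_k,\qquad k\in A .
\]
In particular, $\kp$ is bounded in $L^2$ and Lipschitz in $V'$. Since $\cos\theta_k(t)\ne0$ for almost all $t$, formula \eqref{var} gives
\begin{equation}\label{ann}
\alpha_kv_k-\kp_kW_k=0\qquad\text{on }[-1,0],\quad k\in A .
\end{equation}
Differentiating in time, we obtain
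\[
\sum_j(1+\eta_j)\,W_{jk}\,(v_k\kp_j-\kp_kv_j)=0 .
\]
Lemma~\ref{L:sep} applies, by the observation following it with $\Gamma=(\la_k+f'(u))e_k$ and $q=\kp$ or $v$. Together with Proposition~\ref{P:active}~ii), it shows that $v_k\kp_j=\kp_kv_j$ and $v_k\ne0$ for all $j,k\in A$ and almost all $t\in[-1,0]$.

At such a time $t$ we have $\kp=cv$ for some $c\in\R$, and then $\alpha_k=cW_k$ by \eqref{ann}. Thus $J_{t,s}^*\ell=c\,D\EE(\uu_t)$. Conservation of energy gives $\ell=c\,D\EE(\uu_s)$.
\end{proof}

\section{Normal form and a Liouville formula}\label{S4}

Set $X=X_E\cap\AA$ and $\BB=L^4(D)\times V'$. Let $\ee_1,\ee_2,\dots$ be the orthonormal basis of $\HH_A$ formed by $[\la_k^{-1/2}e_k,0]$ and $[0,e_k]$, $k\in A$, ordered by $k$. In this section, continuity in $(\uu,\uu')$ refers to the norm of $\HH$, and all bounds are uniform in $\uu,\uu'\in X$ and $\theta\in\Theta$.

\subsection{The change of variables}

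For $\uu,\uu'\in X$, let $\uu^\rho=[u^\rho,v^\rho]=\uu'+\rho(\uu-\uu')$ and
\[
p=\int_0^1f'(u^\rho)\dd\rho,\qquad\dot p=\int_0^1f''(u^\rho)\,(1+\eta)v^\rho\dd\rho .
\]
Then $f(u)-f(u')=p\,(u-u')$. Along two solutions driven by the same $\theta$, the function $\dot p$ is the time derivative of $p$. The functions $p\in H^\sigma(D)$ and $\dot p\in L^2$ are bounded and continuous in $(\uu,\uu')$.

Let $\sP$ and $\sQ$ be the projections onto the modes $k\in A$ with $k\le N_0$ and $k>N_0$, respectively. Since $\|L^{-1}\sQ g\|_V\le\la_{N_0+1}^{-1/2}\|g\|$, we can fix $N_0$ so large that the operator
\[
S=1+\tfrac12L^{-1}\sQ\,p
\]
satisfies $\|S-1\|\le1/2$ both on $V$ and on $L^4$. Note that $S$ and $S^{-1}$ preserve $V_A$. Define $\Psi:\AA\to\HH_A$ by
\[
\Psi(\uu)=\bigl[u-u^0+\tfrac12L^{-1}\sQ f(u),\,v\bigr].
\]
Then $\Psi(\uu)-\Psi(\uu')=[S(u-u'),v-v']$. So $\Psi$ is bi-Lipschitz on $X$, and $D\Psi(\uu)$ is invertible on $\HH_A$.

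For a solution in $X$, a direct computation gives
\begin{equation}\label{nf}
\frac{\ddd}{\ddd t}\,\UU(0,t)\Psi(\uu_t)=\UU(0,t)R(\uu_t),
\end{equation}
where
\[
R(\uu)=\bigl[\tfrac12L^{-1}\sQ\bigl(f'(u)(1+\eta)v\bigr),\,-(1+\eta)(\sP+\tfrac12\sQ)f(u)\bigr].
\]
We have $R(\uu)-R(\uu')=\sK\,(\Psi(\uu)-\Psi(\uu'))$, where $\sK=\sK_{\uu,\uu'}$ is the bounded operator on $\HH_A$ given by
\[
\sK[Sw,q]=\bigl[\tfrac12L^{-1}\sQ(\dot pw+p\dot w),\,-(1+\eta)(\sP+\tfrac12\sQ)(pw)\bigr],\qquad\dot w:=(1+\eta)q .
\]
The operator $\sK_{\uu,\uu}$ governs the linearised equation in the new variables.

Let $n=n(\uu)\in\HH_A$ be the gradient of the energy in these variables, that is, $\lag n,D\Psi(\uu)\zeta\rag=D\EE(\uu)\zeta$ for $\zeta\in\HH_A$. It is non-zero $\mu$-almost everywhere, because $v\ne0$. We put $\bar n=n/\|n\|_\HH$.

\begin{proposition}\label{P:nf}
{\rm i)} The quadratic form $\lag\sK z,z\rag$ on $\HH_A$ extends to a quadratic form $\sq_{\uu,\uu'}$ on $\BB$, which is bounded and norm-continuous in $(\uu,\uu')$.

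{\rm ii)} For $\uu'=\uu$, the series $\tr\sK:=\sum_i\lag\sK\ee_i,\ee_i\rag$ converges absolutely, and its partial sums are bounded. Along a solution in $X$ with $n\ne0$,
\begin{equation}\label{liou}
\tr\sK-\lag\sK\bar n,\bar n\rag=\frac{\ddd}{\ddd t}\bigl(\log\det S+\log\|n\|_\HH\bigr),
\end{equation}
where $\det S$ is the Fredholm determinant on $V_A$.
\end{proposition}

\begin{proof}
{\it Step~1: Proof of} i). Let $z=[Sw,q]\in\HH_A$ and $r=\frac12L^{-1}\sQ(pw)-\sP w$. Then $\sQ Sw=w+r$ and $(\sP+\frac12\sQ)\dot w=\frac12\dot w+\frac12\sP\dot w$. Hence
\begin{align}
\lag\sK z,z\rag&=\tfrac12\lag\dot pw+p\dot w,\,w+r\rag-\tfrac12\lag pw,\,\dot w+\sP\dot w\rag\notag\\
&=\tfrac12\lag\dot pw,w\rag+\tfrac12\lag\dot pw,r\rag+\tfrac12\lag\dot w,pr\rag-\tfrac12\lag pw,\sP\dot w\rag .\label{form}
\end{align}
The term $\lag p\dot w,w\rag$ has cancelled, which is the purpose of $\Psi$. Since $\|r\|_V\le C\|w\|$, the four terms of \eqref{form} are bounded by constant multiples of
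\[
\|\dot p\|\,\|w\|_{L^4}^2,\qquad\|\dot p\|\,\|w\|^2,\qquad\|q\|_{V'}\|w\|,\qquad\|q\|_{V'}\|w\| .
\]
Moreover, $\|w\|_{L^4}\le2\|Sw\|_{L^4}$. So \eqref{form} defines the required extension, whose continuity follows from that of $p$ and $\dot p$.

\medskip
{\it Step~2: Proof of} ii). For $g\in L^2$, the operator $L^{-1/2}gL^{-1/2}$ on $L^2$ is a product of two Hilbert--Schmidt operators. By \eqref{green}, its trace norm is at most
\[
\int_D|g|\sum_k\la_k^{-1}e_k^2\dd x\le C\|g\| .
\]
Consequently, along a solution, $S-1$ is $C^1$ in time for the trace norm on $V_A$, with bounded derivative $\dot S=\frac12L^{-1}\sQ\dot p$. Also, $\det S>0$, because $\|S-1\|\le1/2$.

By the definition of $\sK$, we have $\lag\sK z,z\rag=0$ for $z=[0,q]$, and $\lag\sK z,z\rag=\lag\dot SS^{-1}z_1,z_1\rag_V$ for $z=[z_1,0]$. Thus
\[
\tr\sK=\tr(\dot SS^{-1})=\frac{\ddd}{\ddd t}\log\det S .
\]
Finally, the scalar product of $n(\uu_t)$ with any solution of the linearisation of \eqref{nf} is constant, by conservation of energy. So $n$ solves the adjoint equation. As $\UU$ is orthogonal, we get $\frac{\ddd}{\ddd t}\|n\|_\HH^2=-2\lag\sK n,n\rag$. This proves \eqref{liou}.
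\end{proof}

\subsection{The truncated energy}

The noise does not act in the direction $n$, and the energy is not continuous on $\BB$. To control that direction we use a truncation. For $M\ge1$, set
\[
\uu_{(M)}=[u^0,0]+P_M(\uu-[u^0,0]),\qquad h(\uu)=\EE(\uu_{(M)}).
\]
Along a solution in $X$, the time derivative of $h$ is
\[
\dot h(\uu)=\bigl\lag(1+\eta)P_Mv,\,f(u_{(M)})-f(u)\bigr\rag .
\]

\begin{lemma}\label{L:trunc}
For each $M$, there are linear functionals $a_{\uu,\uu'}$ and $c_{\uu,\uu'}$ on $\BB$, bounded and norm-continuous in $(\uu,\uu')$, such that
\[
h(\uu)-h(\uu')=a_{\uu,\uu'}(z),\qquad\dot h(\uu)-\dot h(\uu')=c_{\uu,\uu'}(z),\qquad z=\Psi(\uu)-\Psi(\uu').
\]
Let $a,c\in\HH_A$ represent the restrictions of $a_{\uu,\uu}$ and $c_{\uu,\uu}$ to $\HH_A$. Then $a$ and $c$ are bounded uniformly in $M$, and $a\to n$, $c\to0$ as $M\to\infty$ for each $\uu\in X$.
\end{lemma}

\begin{proof}
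The derivatives of $h$ and $\dot h$ are
\begin{align*}
Dh(\uu)[w,q]&=D\EE(\uu_{(M)})P_M[w,q],\\
D\dot h(\uu)[w,q]&=\lag(1+\eta)P_Mq,f(u_{(M)})-f(u)\rag\\
&\quad+\lag(1+\eta)P_Mv,f'(u_{(M)})P_Mw-f'(u)w\rag .
\end{align*}
Both are bounded functionals on $\BB$ that depend continuously on $\uu$. Averaging them over the segment from $\uu'$ to $\uu$ and substituting $w=S^{-1}z_1$, we obtain $a_{\uu,\uu'}$ and $c_{\uu,\uu'}$. As $M\to\infty$, we have $Dh\to D\EE$ boundedly in $\HH_A^*$. The norm of $D\dot h$ in that space is at most $C(\|u-u_{(M)}\|_V+\la_{M+1}^{-1/2})$.
\end{proof}

\section{Proof of Theorem~\ref{T:inv}}\label{S5}

Let $\FF=\sigma(\theta(t),0\le t\le1)$, and let $\mu_\theta$ be the disintegration of $\mu$ with respect to its second coordinate. The increments of $\theta$ after time $0$ are independent of $(\uu_0,\theta(0))$. So the law of $\uu_0$ given $\FF$ is $\mu_{\theta(0)}$. We shall prove that the law of $\uu_1$ given $\FF$ is $\mu_{\theta(1)}$.

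Fix $M\ge1$ and $\Lambda\ge1$, and set
\[
\YY=\HH_A\times\R,\qquad Z(\uu)=(\Psi(\uu),\Lambda h(\uu))\in\YY .
\]
Complete $\{\ee_i\}$ to a basis of $\YY$ by $\ee_0=(0,1)$, and let $\Pi_l$ be the projection onto the span of $\ee_0,\dots,\ee_l$. Let $\xi=\sum_{i\ge0}\xi_i\ee_i$, where $\xi_i$ are independent standard Gaussian variables, independent of the process. By \eqref{green},
\begin{equation}\label{tail}
\E\|\xi\|_{\BB\times\R}^4<\infty,\qquad\E\|\xi-\Pi_l\xi\|_{\BB\times\R}^4\to0\quad\text{as }l\to\infty .
\end{equation}
Indeed, $\E\|\sum_k\la_k^{-1/2}\xi_ke_k\|_{L^4}^4=3\int_D(\sum_k\la_k^{-1}e_k^2)^2\dd x$ for any set of indices, and the component in $V'$ is controlled by $\sum\la_k^{-1}$.

Let $\NN_\es$ be the law of $\es\xi$. For a probability measure $\nu$ with bounded support in $\YY$, define
\[
I_\es(\nu)=\frac1{2\es^2}\int\|m\|_\YY^2\,\nu(\ddd m)-\Ent(\nu*\NN_\es\,|\,\NN_\es).
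\]
This is the mutual information between $m\sim\nu$ and $m+\es\xi$. It is invariant under orthogonal maps of $\YY$. Its derivative is given by the next lemma, proved in the Appendix.

\begin{lemma}\label{L:info}
Let $\mathsf x$ be a random element of a Polish space, independent of $\xi$. Let $m_s(\mathsf x)\in\YY$ be $C^1$ in $s$, with $m_s$ and $\dot m_s$ uniformly bounded, and let $\nu_s$ be its law. Then, for almost all $s$, the derivative of the absolutely continuous function $I_\es(\nu_s)$ equals
\[
\frac1{2\es^2}\,\E\bigl\lag m_s(\mathsf x)-m_s(\mathsf x'),\ \dot m_s(\mathsf x)-\dot m_s(\mathsf x')\bigr\rag ,
\]
where $\mathsf x'$ is a conditionally independent copy of $\mathsf x$ given $m_s(\mathsf x)+\es\xi$.
\end{lemma}

\medskip
{\it Step~1: Entropy balance}. Let $\nu_s$ be the law of $Z(\uu_s)$ given $\FF$, and let $\bar\nu=Z_*\mu_{\theta(1)}$. The random measures $\bar\nu$ and $\nu_0$ have the same distribution, and $\bar\nu=\E[\nu_1\,|\,\theta(1)]$. The chain rule for relative entropy gives
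\[
\E I_\es(\nu_0)-\E I_\es(\nu_1)=\E\Ent(\nu_1*\NN_\es\,|\,\bar\nu*\NN_\es).
\]
Denote by $\hh\ge0$ the right-hand side with $\es=1$ and with the last coordinate of $\YY$ omitted. This number does not depend on $M$ and $\Lambda$. Relative entropy decreases under convolutions and projections, so the right-hand side is at least $\hh$ for $\es\le1$.

For $s\in[0,1]$, write $\uu=\uu_s$, and put
\[
y=Z(\uu)+\es\xi,\qquad\GG=\FF\vee\sigma(y).
\]
Let $(\uu',\xi')$ be a conditionally independent copy of $(\uu,\xi)$ given $\GG$. The two pairs are exchangeable. In particular, $\xi'$ has the law of $\xi$ and is independent of $(\uu',\FF)$. Both pairs give the same $y$, so
\begin{equation}\label{omega}
\omega=(\omega^1,\omega^0):=\frac{Z(\uu)-Z(\uu')}\es=\xi'-\xi .
\end{equation}
Apply Lemma~\ref{L:info}, conditionally on $\FF$, to $m_s=(\UU(0,s)\Psi(\uu_s),\Lambda h(\uu_s))$, regarded as a function of $\uu_0$. In view of \eqref{nf} and Lemma~\ref{L:trunc}, we obtain
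\begin{equation}\label{balance}
\hh\le-\int_0^1\Phi_\es(s)\dd s,\qquad\Phi_\es(s)=\tfrac12\E\bigl[\sq_{\uu,\uu'}(\omega^1)+\Lambda\,\omega^0c_{\uu,\uu'}(\omega^1)\bigr].
\end{equation}
By \eqref{tail} and \eqref{omega}, the flux $\Phi_\es(s)$ is bounded uniformly in $\es$ and $s$. In Steps~2--5 we fix $s$ and let $\es\to0$.

\medskip
{\it Step~2: The two samples approach each other}. Let $\MM=\FF\vee\sigma(\uu)$. For a square-integrable $\MM$-measurable variable $\rho$, let $\rho'$ be the same function of $\uu'$ and the noise. Then
\begin{equation}\label{cons}
\E|\rho-\rho'|^2=2\,\E\bigl|\rho-\E[\rho\,|\,\GG]\bigr|^2\to0 .
\end{equation}
Indeed, this is clear if $\rho$ is the product of a bounded $\FF$-measurable variable and a bounded Lipschitz function of finitely many coordinates of $Z(\uu)$. Such products span a dense subspace, since $Z$ is bi-Lipschitz. The same applies to Hilbert-valued $\rho$, so that $\E\|\uu-\uu'\|_\HH^2\to0$.

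\medskip
{\it Step~3: Directions generated by the noise}. Let
\[
T=DZ(\uu)\bigl(\HH_A\cap\ker D\EE(\uu)\bigr)=\bigl\{(\tau,\Lambda\lag a,\tau\rag):\tau\in\HH_A,\ \tau\perp n\bigr\}.
\]
Let $\MM_0\supset\MM$ be generated by $\uu_{-1}$ and $\theta(t)$, $-1\le t\le1$. For $\zeta\in L^2(\MM_0;\YY)$, set $\TT_\es\zeta=\E[\lag\zeta,\xi\rag\,|\,\GG]$. As $\xi$ is independent of $\MM_0$, we have $\|\TT_\es\zeta\|_{L^2}\le\|\zeta\|_{L^2}$. We claim that
\begin{equation}\label{vt}
\|\TT_\es\zeta\|_{L^2}\to0\qquad\text{if }\zeta\in T\text{ almost surely.}
\end{equation}

First take $\zeta=\rho\,\mathcal D_{k,\varphi}Z(\uu)$. Here $\rho$ is the product of a bounded function of $(\uu_{-1},\theta(-1))$ and a smooth compactly supported function of finitely many Brownian increments on $[-1,1]$. Let $\chi$ be the product of a bounded $\FF$-measurable variable and a smooth compactly supported function of finitely many coordinates of $y$. The shift by $r\varphi$ does not affect $\FF$, because $\varphi$ is supported in $(-1,0)$. We integrate by parts first in $\xi$, and then in $\beta_k$ by the Cameron--Martin formula:
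\[
\E\,\chi\lag\zeta,\xi\rag=\es\,\E\,\rho\,\mathcal D_{k,\varphi}\chi=\es\,\E\,\chi\Bigl(\rho\int_{-1}^0\dot\varphi\dd\beta_k-\mathcal D_{k,\varphi}\rho\Bigr).
\]
The variables $\chi$ span a dense subspace of $L^2(\GG)$. Hence $\|\TT_\es\zeta\|_{L^2}\le C\es$.

If a square-integrable section of $T$ is orthogonal to all these $\zeta$, then it is almost surely orthogonal to every $\mathcal D_{k,\varphi}Z(\uu)$, and so it vanishes by Proposition~\ref{P:dense}. Thus \eqref{vt} follows by density.

\medskip
{\it Step~4: The limiting covariance}. Let $\omega_i=\xi_i'-\xi_i$. From any sequence $\es\to0$ we can extract a subsequence along which
\[
\tfrac12\E[\omega_i\omega_j\,|\,\MM]\to\Sigma_{ij}\quad\text{weakly in }L^2(\MM)\text{ for all }i,j\ge0 .
\]
Let us show that, almost surely, $(\Sigma_{ij})$ is the matrix of a symmetric operator $\Sigma$ on $\YY$ such that
\begin{equation}\label{sigma}
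0\le\Sigma\le2,\qquad\Sigma\zeta=\zeta\ \text{ for }\zeta\in T,\qquad\Sigma\,(-\Lambda a,1)=0 .
\end{equation}

Let $\zeta$ be a fixed finite combination of the $\ee_i$, and let $\rho\ge0$ be bounded and $\MM$-measurable. By \eqref{cons},
\[
\tfrac12\E\,\rho\lag\zeta,\omega\rag^2\le\E\,\rho\lag\zeta,\xi\rag^2+\E\,\rho'\lag\zeta,\xi'\rag^2+o(1)=2\|\zeta\|_\YY^2\,\E\rho+o(1).
\]
This proves the first property.

Next, let $\zeta=\sum_{i\le l}\rho_i\ee_i$ with bounded $\MM$-measurable $\rho_i$, and let $\zeta'=\sum_{i\le l}\rho_i'\ee_i$. By \eqref{cons}, $\lag\zeta,\omega\rag=\lag\zeta',\xi'\rag-\lag\zeta,\xi\rag+o(1)$ in $L^2$. Exchangeability and conditional independence give
\begin{align*}
\tfrac12\E\lag\zeta,\omega\rag\omega_j&=\E\lag\zeta,\xi\rag(\xi_j-\xi_j')+o(1)\\
&=\E\lag\zeta,\ee_j\rag-\E\,(\TT_\es\zeta)(\TT_\es\ee_j)+o(1).
\end{align*}
Therefore
\[
|\E\lag\Sigma\zeta-\zeta,\ee_j\rag|\le\limsup_{\es\to0}\|\TT_\es\zeta\|_{L^2}.
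\]
Both sides are Lipschitz in $\zeta\in L^2(\MM;\YY)$, so the inequality holds on that whole space. Take for $\zeta$ the projection of $\ee_i$ onto $T$, multiplied by an arbitrary bounded $\MM$-measurable variable. Then \eqref{vt} yields the second property.

Finally, $\omega^0=\Lambda a_{\uu,\uu'}(\omega^1)$ by Lemma~\ref{L:trunc}. Put $\zeta_0=(-\Lambda a,1)$. Using Step~2, \eqref{tail}, and \eqref{omega}, we get
\[
2\,\E\lag\Sigma\Pi_l\zeta_0,\Pi_l\zeta_0\rag=\lim_{\es\to0}\E\lag\zeta_0,\Pi_l\omega\rag^2\to0\quad\text{as }l\to\infty .
\]
Since $\Sigma\ge0$, this proves the third property.

\medskip
{\it Step~5: The limiting flux}. Let $\Sigma^1$ be the compression of $\Sigma$ to $\HH_A$, and let $\Sigma^0\in\HH_A$ be the first component of $\Sigma\ee_0$. Then $\|\Sigma^0\|_\HH\le2$. Taking first components in \eqref{sigma}, we find
\[
\Lambda\Sigma^1a=\Sigma^0,\qquad\Sigma^1\tau-\tau=-\Lambda\lag a-n,\tau\rag\,\Sigma^0\quad\text{for }\tau\perp n .
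\]
In particular, $\|\Sigma^1n\|_\HH\le2\Lambda^{-1}+2\|a-n\|_\HH$. Let $\Pi^\perp$ be the orthogonal projection of $\HH_A$ onto $n^\perp$. Then $\Sigma^1-\Pi^\perp$ is a sum of two operators of rank at most one, and its trace norm is at most
\[
r_1=2\Lambda\|a-n\|_\HH+2\min\Bigl\{1,\frac{\Lambda^{-1}+\|a-n\|_\HH}{\|n\|_\HH}\Bigr\}.
\]

In the expression \eqref{balance} for $\Phi_\es(s)$, we can replace $\uu'$ by $\uu$ in $\sq$ and $c$ with an error $o(1)$, by Step~2 and continuity. We can then replace $\omega$ by $\Pi_l\omega$. By \eqref{tail} and \eqref{omega}, this causes an error that tends to zero as $l\to\infty$, uniformly in $\es$. Letting $\es\to0$ along the subsequence and then $l\to\infty$, we obtain, with $\sK=\sK_{\uu,\uu}$,
\begin{align*}
\lim\Phi_\es(s)&=\E\bigl[\tr\sK+\tr\bigl(\sK(\Sigma^1-1)\bigr)+\Lambda\lag c,\Sigma^0\rag\bigr]\\
&=\E\bigl[\tr\sK-\lag\sK\bar n,\bar n\rag\bigr]+\E\bigl[\tr\bigl(\sK(\Sigma^1-\Pi^\perp)\bigr)+\Lambda\lag c,\Sigma^0\rag\bigr].
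\end{align*}
The absolute value of the last expectation is at most
\[
r(M,\Lambda)=\int\bigl(Cr_1+2\Lambda\|c\|_\HH\bigr)\dd\mu ,
\]
where $C$ bounds the norm of $\sK$. This number does not depend on $s$ or on the subsequence. By Lemma~\ref{L:trunc} and dominated convergence,
\begin{equation}\label{rem}
\lim_{\Lambda\to\infty}\limsup_{M\to\infty}r(M,\Lambda)=0 .
\end{equation}

\medskip
{\it Step~6: The entropy $\hh$ is zero}. Set $G(\uu)=\log\det S+\log\|n\|_\HH$, where $S$ is taken at $\uu'=\uu$. From \eqref{balance}, Step~5, Fatou's lemma, and \eqref{liou}, we derive
\[
\hh\le-\E\bigl[G(\uu_1)-G(\uu_0)\bigr]+r(M,\Lambda).
\]
The variables $G(\uu_0)$ and $G(\uu_1)$ are almost surely finite and have the same law. Their difference is bounded, by \eqref{liou}. Truncating $G$ at the levels $\pm R$ and letting $R\to\infty$, we see that this difference has mean zero. Now \eqref{rem} implies that $\hh=0$.

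\medskip
{\it Step~7: Conclusion}. Since $\hh=0$, the law of $\Psi(\uu_1)$ given $\FF$ and the measure $\Psi_*\mu_{\theta(1)}$ have the same convolution with a Gaussian measure. Comparing characteristic functions, we see that they coincide. As $\Psi$ is injective, for almost every path $\theta$ on $[0,1]$ we have
\begin{equation}\label{push}
\int\psi\bigl(\uu_1(\uu_0,\theta)\bigr)\,\mu_{\theta(0)}(\ddd\uu_0)=\int\psi\dd\mu_{\theta(1)} .
\end{equation}

Let $\varphi\in C_0^\infty(0,1)$. The shift $\theta_k\mapsto\theta_k+r\varphi$ preserves null sets and does not change $\theta(0)$ and $\theta(1)$. Hence, almost surely, the left-hand side of \eqref{push} is the same for all rational $r$. Differentiating at $r=0$ and using \eqref{var}, we get
\[
\int_0^1\varphi(t)\cos\theta_k(t)\Bigl(\int D\psi(\uu_1)\,J_{t,1}Y_k(\uu_t)\,\mu_{\theta(0)}(\ddd\uu_0)\Bigr)\dd t=0 .
\]
This holds simultaneously for a countable dense family of functions $\varphi$. The inner integral is continuous in $t$, so it vanishes identically. Setting $t=1$ and taking the expectation, we arrive at $\E\,(Y_k\psi)(\uu_1)=0$. Theorem~\ref{T:inv} is proved. \qed

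\section{Appendix}

\subsection{Proof of Lemma~\ref{L:sep}}

Let $I=[-1,0]$, $\delta_n=2^{-n}$, and $D_ng(t)=\delta_n^{-1/2}(g(t+\delta_n)-g(t))$. The values of $D_n\beta$ at times more than $\delta_n$ apart are independent. So the integral over a fixed interval of a polynomial in $D_n\beta_j$ and $D_n\beta_k$ has variance $O(\delta_n)$. This has two consequences.

First, the variables $M_j=\sup_n\|D_n\beta_j\|_{L^4(I)}$ are identically distributed and have a finite fourth moment. Hence $\sum b_j(1+M_j^2)<\infty$ almost surely. Second, almost surely $D_n\beta_jD_n\beta_k\to\delta_{jk}$ weakly in $L^2(I)$ for all $j,k$. Indeed, the sequence is bounded, and its integrals over rational intervals converge. Fix a path with these properties for which, in addition, $\cos\theta_k\ne0$ almost everywhere for all $k$.

Extend the functions $g_j$ by constants to the right of $I$, and put $G=g_0+\sum\eta_jg_j$. By Taylor's formula,
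\[
\|D_nG-G_n\|_{L^2(I)}\le C\delta_n^{1/2}\Bigl(1+\sum_jb_jM_j^2\Bigr),\qquad G_n:=\sum_jb_jg_j\cos\theta_j\,D_n\beta_j .
\]
The sequence $G_nD_n\beta_k$ is bounded in $L^2(I)$ and converges weakly to $b_kg_k\cos\theta_k$.

Let $O$ be a Borel subset of $\{t\in I:G(t)=0\}$, and let $O_n=O\cap(O-\delta_n)$. Then $D_nG=0$ on $O_n$, and the measure of $O\setminus O_n$ tends to zero. Therefore
\[
\int_OG_nD_n\beta_k\dd t=\int_{O\setminus O_n}G_nD_n\beta_k\dd t+\int_{O_n}(G_n-D_nG)D_n\beta_k\dd t\to0 .
\]
Thus $\int_Og_k\cos\theta_k\dd t=0$ for every such $O$, and $g_k=0$ almost everywhere on the zero set of $G$. \qed

\subsection{Proof of Lemma~\ref{L:info}}

Let $\pi$ be the law of $\mathsf x$. By the Cameron--Martin formula, the density of $\nu_s*\NN_\es$ with respect to $\NN_\es$ is
\[
\varrho_s(y)=\int\exp\Bigl(\frac{\lag m_s(\mathsf x'),y\rag}{\es^2}-\frac{\|m_s(\mathsf x')\|_\YY^2}{2\es^2}\Bigr)\pi(\ddd\mathsf x').
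\]
After division by $\varrho_s(y)$, the integrand is the conditional density of $\mathsf x$ given $y=m_s(\mathsf x)+\es\xi$. We have
\[
I_\es(\nu_s)=\frac1{2\es^2}\E\|m_s(\mathsf x)\|_\YY^2-\E\log\varrho_s\bigl(m_s(\mathsf x)+\es\xi\bigr).
\]
All the scalar products with $\xi$ that occur are Gaussian with bounded variance, so we may differentiate under the integrals. Write $m=m_s(\mathsf x)$ and $m'=m_s(\mathsf x')$. The derivative equals
\[
\es^{-2}\,\E\bigl[\lag m,\dot m\rag-\lag m',\dot m\rag-\lag\dot m',y-m'\rag\bigr].
\]
The pair $(\mathsf x',y)$ has the same law as $(\mathsf x,y)$. Hence the mean of the last term is $\es\,\E\lag\dot m,\xi\rag=0$. Symmetrising the remaining terms in $(\mathsf x,\mathsf x')$, we obtain the stated formula. \qed

\end{document}
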